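\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}^{+}(\R^n)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[A recursive formula for intrinsic potentials]
{A recursive formula for intrinsic nonlinear potentials and quasilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known criteria for the existence of a positive solution $u\in L^r(\R^n)$ to
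\[
-\Delta_p u=\sigma u^q\quad\text{in }\R^n,\qquad 0<q<p-1,
\]
involve the best constants in localized weighted norm inequalities. We compute these constants, up to a factor depending only on $n,p,q$, by an explicit recursion on the masses $\sigma(Q)$ of dyadic cubes. This yields an explicit criterion for solutions in $L^r(w)$, for all $0<r<\infty$ and $w\in A_\infty$.

We also prove that no condition with a bounded number of nested integrations with respect to $\sigma$ over dyadic cubes can replace the recursion. For coefficients with $N$ dyadic scales, the depth of nesting needed to determine the best constant is comparable to $\log^*N$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

We write $\M$ for the cone of nonnegative Radon measures on $\R^n$. Given $1<p<\infty$ and $0<\alpha<\frac np$, put $d=n-\alpha p$. The Havin--Maz'ya--Wolff potential of $\nu\in\M$ is
\[
\W\nu(x)=\W_{\alpha,p}\nu(x)=\int_0^\infty\Big[\frac{\nu(B(x,\rho))}{\rho^{d}}\Big]^{\frac1{p-1}}\frac{d\rho}{\rho}.
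\]
For $\alpha=1$ it controls the $p$-superharmonic solutions of $-\Delta_pu=\nu$ from both sides \cite{KM}. Until Theorem \ref{thm-frac} we take $\alpha=1$, so that $d=n-p$.

Our subject is the problem
\begin{equation}\label{pde}
-\Delta_pu=\sigma u^q,\quad u\ge0\quad\text{in }\R^n,\qquad\liminf_{x\to\infty}u(x)=0,
\end{equation}
where $0<q<p-1$ and $\sigma\in\M$. Solutions and supersolutions are $p$-superharmonic and belong to $L^q_{\rm loc}(\sigma)$. Throughout the paper,
\[
s=\frac1{p-1},\qquad\theta=\frac q{p-1},\qquad\beta=\frac1{1-\theta}=\frac{p-1}{p-1-q}.
\]

Brezis and Kamin \cite{BK} characterized the existence of bounded solutions for $p=2$. The theory of general solutions rests on the least constant $\kappa(E)=\kappa(E;\sigma)$ in the inequality
\begin{equation}\label{kappa}
\Big(\int_E(\W\nu)^q\,d\sigma\Big)^{1/q}\le\kappa(E)\,\nu(\R^n)^{s},\qquad\nu\in\M,
\end{equation}
and on the intrinsic potential of Cao and Verbitsky,
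\[
\K\sigma(x)=\int_0^\infty\Big[\frac{\kappa(B(x,\rho))^{q\beta}}{\rho^d}\Big]^{s}\frac{d\rho}\rho .
\]
They proved \cite[Theorem 1.1]{CV} that, for $\sigma\ne0$, a nontrivial supersolution exists if and only if $\W\sigma\not\equiv\infty$ and $\K\sigma\not\equiv\infty$. In that case there is a minimal positive solution $u$, which lies below every nontrivial supersolution, and
\begin{equation}\label{bilateral}
u\approx(\W\sigma)^\beta+\K\sigma .
\end{equation}

Verbitsky \cite[Theorem 1.1]{V1} then showed that, for $\frac{n(p-1)}{n-p}<r<\infty$, a positive solution $u\in L^r(\R^n)$ exists if and only if
\begin{equation}\label{verb}
\Sigma_r(\sigma):=\sum_{Q\in\mathcal Q}\Big[\frac{\kappa(Q)^{q\beta}}{\ell(Q)^d}\Big]^{sr}|Q|<\infty .
\end{equation}
Here $\mathcal Q$ is the standard dyadic lattice and $\ell(Q)$ is the side length. A maximal function form of \eqref{verb} was given in \cite{V2}, and \eqref{bilateral} was extended to all solutions in \cite{V3}.

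Each term of \eqref{verb} is a supremum over all measures $\nu$. The explicit conditions in the literature, such as those of \cite{SV}, are one-sided. For $p=2$, Quinn and Verbitsky \cite{QV} bounded $\kappa(E)$ from below and above by two different Lorentz norms,
\begin{equation}\label{qv}
c\,\|\W\sigma_E\|_{L^{\frac q{1-q}}(\sigma_E)}\le\kappa(E)\le C\,\|\W\sigma_E\|_{L^{\frac q{1-q},q}(\sigma_E)},
\end{equation}
where $\sigma_E=\sigma|_E$. H\"anninen and Verbitsky \cite[Sec.~1]{HV} asked whether a class of dyadic inequalities, which includes the model of \eqref{kappa} for $p=2$, can be characterized by explicit integral conditions.

We first remove the constants $\kappa(Q)$ from the criterion. Let $\D$ be the family of all cubes $2^i(\frac z3+[0,1)^n)$ with $i\in\Z$, $z\in\Z^n$. It is the disjoint union of the $3^n$ shifted dyadic lattices
\[
\D^e=\{2^i(z+(-1)^ie+[0,1)^n):\ i\in\Z,\ z\in\Z^n\},\qquad e\in\{0,\tfrac13,\tfrac23\}^n .
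\]
Put $\gamma=\min(1,\frac q2)$, and let $N\ge0$ be an integer. Set $m_N(Q)=v_N(Q)=0$ if $\ell(Q)<2^{-N}$ or $\sigma(Q)=0$. For the other cubes $Q\in\D$, with $Q'$ running over the $2^n$ children of $Q$, set
\begin{equation}\label{rec}
\begin{gathered}
\bar m=\sum_{Q'}m_N(Q'),\qquad
\bar v=\Big(\sum_{Q'}\frac{\sigma(Q')}{\sigma(Q)}\,v_N(Q')^\gamma\Big)^{1/\gamma},\\
v_N(Q)=\bar v+\Big[\frac{\bar m}{\ell(Q)^d}\Big]^{\frac1{p-1}}+\Big[\frac{\sigma(Q)}{\ell(Q)^d}\Big]^{\frac1{p-1-q}},\\
m_N(Q)=\bar m+\sigma(Q)\,\big[v_N(Q)^q-\bar v^{\,q}\big].
\end{gathered}
\end{equation}
Finally, let $\mm(Q)=\sup_Nm_N(Q)$. The computation of $m_N(Q)$ visits each subcube once. It uses no test functions and solves no equation.

\begin{Thm}\label{thm-main}
Let $1<p<n$, $0<q<p-1$, $0<r<\infty$, $w\in A_\infty$, and $0\ne\sigma\in\M$. The following are equivalent.

(i) Problem \eqref{pde} has a positive (super)solution in $L^r(w)$.

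(ii) $\K\sigma\in L^r(w)$.

(iii) $\displaystyle S:=\sum_{Q\in\D}\Big[\frac{\mm(Q)}{\ell(Q)^d}\Big]^{sr}w(Q)<\infty$.

\noindent In this case the minimal solution satisfies
\begin{equation}\label{norms}
\|u\|^r_{L^r(w)}\approx\|\K\sigma\|^r_{L^r(w)}\approx S\approx\sum_{Q\in\mathcal Q}\Big[\frac{\kappa(Q)^{q\beta}}{\ell(Q)^d}\Big]^{sr}w(Q),
\end{equation}
with constants depending only on $n,p,q,r$ and the $A_\infty$ constants of $w$.
\end{Thm}

For $w=1$ this contains \eqref{verb}. The main step is the following formula, which also makes \eqref{bilateral} and the accompanying existence criterion explicit.

\begin{Thm}\label{thm-formula}
Let $1<p<n$, $0<q<p-1$ and $\sigma\in\M$. Then
\begin{equation}\label{pointwise}
\K\sigma(x)\approx\sum_{Q\in\D}\Big[\frac{\mm(Q)}{\ell(Q)^d}\Big]^s\chi_Q(x),\qquad x\in\R^n .
\end{equation}
If $\sigma$ is concentrated on a nonempty Borel set $E$ of diameter less than $2^i/3$, then
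\begin{equation}\label{formula}
\kappa(E)^{q\beta}\approx\sum_{Q\in\D:\ Q\supseteq E,\ \ell(Q)=2^i}\mm(Q).
\end{equation}
The constants depend only on $n,p,q$.
\end{Thm}

\begin{Rem}
Formula \eqref{formula}, applied to $\sigma_B$, gives $\kappa(B)$ for every ball $B$. For the equation $-\Delta_pu=\sigma u^q+\nu$, the equivalence of (i) and (iii) holds with $\mm(Q)+\nu(Q)$ in place of $\mm(Q)$. This follows from Theorem \ref{thm-main}, Lemma \ref{lem-wolff} below, and the estimate $u\approx(\W\sigma)^\beta+\K\sigma+\W\nu$ of \cite[Theorem 1.1]{V3}.
\end{Rem}

One would prefer a closed integral condition to a recursion. Our next theorem rules this out for a large class of conditions, which we now define.

Let $Q_i^e(x)$ be the cube of $\D^e$ of side $2^i$ that contains $x$. For a finite nonempty set $I$ of pairs $(e,i)$, let $Q_I(x)$ be the intersection of the corresponding cubes. An \emph{expression} $f$ is a rule that assigns to each $\sigma$ a Borel function $f_\sigma:\R^n\to[0,\infty]$. The expressions of order $0$ are the constants. Those of order $k+1$ have the form
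\[
f_\sigma(x)=F\Big(\big(g^j_\sigma(x)\big)_j,\ \Big(\int_{Q_I(x)}g^j_\sigma\,d\sigma\Big)_{I,j}\Big),
\]
where $g^1,g^2,\dots$ have order $k$, and $F$ is an arbitrary Borel function of countably many variables, independent of $\sigma$. Two measures are \emph{equivalent of order $k$} if
\[
\int f_\sigma\,d\sigma=\int f_{\sigma'}\,d\sigma'\quad\text{for all expressions $f$ of order $k$}.
\]
A condition on $\sigma$ has \emph{finite order} if, for some $k$, it depends only on these integrals.

For example, $\W\sigma$ is comparable to an expression of order $1$, and each iterate of the map $g\mapsto\W(g^qd\sigma)$ adds one to the order. A sum over cubes of positive measure is an integral, since $G(Q)=\int G(Q)\sigma(Q)^{-1}\chi_Q\,d\sigma$. Hence all Lebesgue and Lorentz conditions on $\W\sigma$ with respect to $\sigma$ have finite order. So does the condition $\W\sigma\in L^t(\R^n)$, by Wolff's inequality. So does \eqref{verb}, if $\kappa(Q)$ is replaced by either side of \eqref{qv}.

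\begin{Thm}\label{thm-nogo}
Let $1<p<n$ and $0<q<p-1$. For every $k\ge0$ there are compactly supported nonnegative functions $\sigma,\sigma'\in L^1(\R^n)$, equivalent of order $k$, with the following properties.

(i) $\kappa(\R^n;\sigma)<\infty$, and \eqref{pde} has a positive solution that belongs to $L^r(\R^n)$ for all $\frac{n(p-1)}{d}<r<\infty$.

(ii) $\kappa(\R^n;\sigma')=\infty$, and \eqref{pde} with $\sigma'$ in place of $\sigma$ has no nontrivial supersolution.
\end{Thm}

Thus no condition of finite order characterizes solvability in $L^r(\R^n)$, solvability itself, or inequality \eqref{kappa}. For \eqref{kappa}, this answers the question of \cite{HV} in the negative, if ``explicit integral condition'' is taken to mean a condition of finite order.

The order that is needed can be determined up to a constant factor. Let $\mathcal S_N$, $N\ge1$, consist of the nonnegative functions that vanish outside $[0,1)^n$ and are constant on the cubes of $\mathcal Q$ of side $2^{-N}$. Let $\log^*N$ be the number of times one must take the logarithm to bring $N$ to a value at most $1$.

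\begin{Thm}\label{thm-logstar}
Let $1<p<n$ and $0<q<p-1$.

(i) If $\sigma,\sigma'\in\mathcal S_N$ are equivalent of order $2\log^*N+2$, then $\kappa(\R^n;\sigma)\approx\kappa(\R^n;\sigma')$, with constants depending only on $n,p,q$.

(ii) For each $M\ge1$ there is an integer $C_M=C_M(n,p,q)$ such that, whenever $\log^*N\ge C_M$, there are nonzero $\sigma,\sigma'\in\mathcal S_N$, equivalent of order $\log^*N-C_M$, with $\kappa(\R^n;\sigma')\ge M\kappa(\R^n;\sigma)$.
\end{Thm}

The proofs cover the integral equation
\begin{equation}\label{inteq}
u=\W_{\alpha,p}(u^qd\sigma)\quad\text{in }\R^n,\qquad u\in L^q_{\rm loc}(\sigma),
\end{equation}
which for $p=2$ is the integral form of $(-\Delta)^\alpha u=\sigma u^q$.

\begin{Thm}\label{thm-frac}
Let $1<p<\infty$, $0<\alpha<\frac np$ and $0<q<p-1$. Theorems \ref{thm-main}, \ref{thm-formula}, \ref{thm-nogo} and \ref{thm-logstar} hold for \eqref{inteq}, with $d=n-\alpha p$ and constants that may also depend on $\alpha$.
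\end{Thm}

Several ideas used below come from earlier work. Lemma \ref{lem-means} is a recursive variant of the equivalent norms in \cite[Sec.~3]{V1}, and it rests on \cite{COV}. Lemma \ref{lem-test} is a stopping time argument in the manner of Sawyer \cite{S}. Lemma \ref{lem-wolff} is a form of the inequalities of \cite{HW}, \cite{MW}, \cite{JPW}. Nested conditional norms occur in Paszkiewicz's criterion for the convergence of orthogonal series \cite{P}. Our notion of order is modelled on the rank of the adapted distributions of Hoover and Keisler \cite{HK}. Bartl, Beiglb\"ock and Pammer \cite{BBP} showed that no fixed rank determines the value of an optimal stopping problem. Here we need values whose ratio is arbitrarily large, and we obtain them by iterating the familiar comparison of a gambler with a prophet.

Sec.~\ref{sec2} collects facts about the potentials, and Sec.~\ref{sec3} contains the dyadic estimates. Theorems \ref{thm-main} and \ref{thm-formula} are proved in Sec.~\ref{sec4}. In Sec.~\ref{sec5} we construct the adapted processes that are used in Sec.~\ref{sec6} to prove Theorems \ref{thm-nogo} and \ref{thm-logstar}.

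\section{Nonlinear potentials}\label{sec2}

From now on $0<\alpha<\frac np$ is arbitrary, so that $0<d<n$. The existence criterion and the estimate \eqref{bilateral} hold for \eqref{inteq} as well \cite[Theorem 4.8]{CV}; supersolutions are understood to satisfy $u\ge\W(u^qd\sigma)$ at every point. Nothing else about the equations will be used, so Theorem \ref{thm-frac} is proved together with the others. The letters $c,C$ denote positive constants that depend only on the fixed parameters. We write $\|\nu\|=\nu(\R^n)$.

The quantity $\kappa(E;\sigma)^q$ is monotone, countably subadditive and homogeneous of degree one in $\sigma$. It is invariant under translations, and it is multiplied by $\epsilon^{-d\theta}$ when $\sigma$ and $E$ are transported by $x\mapsto\epsilon x$. Also, $\W(\nu_1+\nu_2)\le C(\W\nu_1+\W\nu_2)$.

For every cube $Q$ of side $\ell$ we have the standard estimate
\begin{equation}\label{kolm}
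\frac1{|Q|}\int_Q(\W\nu)^q\,dx\le C\Big[\frac{\|\nu\|}{\ell^d}\Big]^\theta .
\end{equation}
Indeed, the radii $\rho\ge\ell$ contribute at most $C[\|\nu\|/\ell^d]^s$ to $\W\nu$. By Jensen's inequality and Fubini's theorem, the $q$-th power of the contribution of $2^{-i-1}\ell\le\rho<2^{-i}\ell$ has average at most $C[2^{-i(n-d)}\|\nu\|/\ell^d]^\theta$. These bounds decay geometrically in $i\ge0$.

Call $\mathcal E=\mathcal E_1\times\dots\times\mathcal E_n$ a \emph{box of shifts} if each $\mathcal E_j$ is a two-element subset of $\{0,\frac13,\frac23\}$. Let $E$ be a set of diameter less than $2^i/3$. In each coordinate, the projection of $E$ is cut by at most one of the three shifted grids of step $2^i$. This has two consequences:

(a) there is a box $\mathcal E$ such that $E$ lies in a cube of $\D^e$ of side $2^i$ for \emph{every} $e\in\mathcal E$;

(b) in any box $\mathcal E$ there is \emph{some} $e$ with this property.

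\noindent Applying (b) to balls, we obtain, for every box $\mathcal E$,
\begin{equation}\label{dyadic}
\W\nu\approx\sum_{e\in\mathcal E}\sum_{R\in\D^e}\Big[\frac{\nu(R)}{\ell(R)^d}\Big]^s\chi_R\approx\sum_{R\in\D}\Big[\frac{\nu(R)}{\ell(R)^d}\Big]^s\chi_R .
\end{equation}

\section{Recursions and equivalent norms on dyadic lattices}\label{sec3}

Fix a lattice $\D^e$ and an integer $N$. Let $\mathcal T$ be the set of cubes $Q\in\D^e$ with $\ell(Q)\ge2^{-N}$ and $\sigma(Q)>0$. Up to and including Lemma \ref{lem-log}, all cubes belong to $\mathcal T$, and the constants depend only on $s$ and $q$. A nonnegative sequence $\mu$ is \emph{superadditive} if $\sum_{Q'}\mu(Q')\le\mu(Q)$ for all $Q$.

\begin{Lem}\label{lem-means}
Given $\lambda_Q\ge0$, define recursively
\[
\bar v_Q=\Big(\sum_{Q'}\frac{\sigma(Q')}{\sigma(Q)}v_{Q'}^\gamma\Big)^{1/\gamma},\qquad v_Q=\bar v_Q+\lambda_Q,
\]
and put $\rho_Q=\sum_{R\subseteq Q}\lambda_R\chi_R$. Then
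\[
\sum_{R\subseteq Q}\sigma(R)\,(v_R^q-\bar v_R^q)\approx\int_Q\rho_Q^q\,d\sigma .
\]
\end{Lem}

\begin{proof}
Denote the left-hand side by $A$. Put $t=q/\gamma>1$, $\eta_R=v_R^\gamma-\bar v_R^\gamma$, and $v^*=\max_{R\subseteq Q}v_R\chi_R$. By induction,
\[
v_R^\gamma=\frac1{\sigma(R)}\sum_{P\subseteq R}\eta_P\,\sigma(P).
\]
Moreover, $v_R^q-\bar v_R^q\approx\eta_R(v_R^\gamma)^{t-1}$ and $\lambda_R\le C\eta_Rv_R^{1-\gamma}$. By \cite[Proposition 2.2]{COV}, for $t>1$ and any $\eta_R\ge0$ with averages $v_R^\gamma$ as in the last display,
\[
\sum_{R\subseteq Q}\eta_R\,\sigma(R)(v_R^\gamma)^{t-1}\approx\int\Big(\sum_{R\subseteq Q}\eta_R\chi_R\Big)^td\sigma\approx\int(v^*)^{\gamma t}\,d\sigma .
\]
So all three quantities are comparable to $A$. Since $\gamma\le1$, H\"older's inequality gives
\[
\int_Q\rho_Q^q\,d\sigma\le C\int\Big(\sum_{R\subseteq Q}\eta_R\chi_R\Big)^q(v^*)^{q(1-\gamma)}\,d\sigma\le CA^\gamma A^{1-\gamma}.
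\]

Conversely, the reverse Minkowski inequality in $L^\gamma$ and induction show that $v_R^\gamma\le\sigma(R)^{-1}\int_R\rho_R^\gamma\,d\sigma$. Hence $(v^*)^\gamma$ is dominated by the dyadic maximal function of $\rho_Q^\gamma$ with respect to $\sigma$. The maximal inequality in $L^t(\sigma)$ yields $A\le C\int_Q\rho_Q^q\,d\sigma$.
\end{proof}

Now let $c_Q\ge0$ be arbitrary coefficients. For a sequence $\mu\ge0$, put
\[
\Phi\mu(Q)=\int_Q\Big(\sum_{R\subseteq Q}c_R\,\mu(R)^s\chi_R\Big)^qd\sigma .
\]
The map $\Phi$ is monotone and homogeneous of degree $\theta$, and $\Phi\mu$ is superadditive. The dyadic counterpart of $\kappa(Q)^{q\beta}$ is
\[
\kk(Q)=\sup\big\{[\Phi\nu(Q)]^\beta:\ \nu\in\M,\ \nu(Q)\le1\big\}.
\]
We also put $b_Q=[c_Q^q\,\sigma(Q)]^\beta$. Clearly $b_Q\le\kk(Q)$.

\begin{Lem}\label{lem-test}
(i) If $\mu$ is superadditive, then $\Phi\mu\le\kk^{1-\theta}\mu^\theta$.

(ii) If $\mu(R)>0$ whenever $c_R>0$, and $\Phi\mu\le A\mu$ on $\mathcal T$, then $\kk\le CA^\beta\mu$.
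\end{Lem}

\begin{proof}
(i) By distributing mass from each cube to its children, we find a measure $\nu$ with $\nu(Q)=\mu(Q)$ and $\nu(R)\ge\mu(R)$ for all $R\subseteq Q$. Apply the definition of $\kk(Q)$ to $\nu$.

(ii) If $\mu(Q)=0$, then $\Phi\mu(Q)=0$. So $c_R=0$ for all $R\subseteq Q$, and $\kk(Q)=0$.

Otherwise, let $\nu$ be a measure with $\nu(Q)=\mu(Q)$. Put $\mathcal G_0=\{Q\}$. For $j\ge1$, let $\mathcal G_j$ consist of the maximal cubes $G\subseteq Q$ with $\nu(G)>2^j\mu(G)$. Then $\sum_{G\in\mathcal G_j}\mu(G)\le2^{-j}\mu(Q)$ for all $j\ge0$.

If $R\subseteq Q$ and $c_R>0$, take the least $j\ge0$ with $\nu(R)\le2^{j+1}\mu(R)$. Then $R$ lies in a cube of $\mathcal G_j$. Therefore
\[
\sum_{R\subseteq Q}c_R\nu(R)^s\chi_R\le\sum_{j\ge0}g_j,\qquad
g_j=2^{(j+1)s}\sum_{G\in\mathcal G_j}\sum_{R\subseteq G}c_R\mu(R)^s\chi_R .
\]
The cubes of $\mathcal G_j$ are disjoint, so
\[
\int g_j^q\,d\sigma=2^{(j+1)\theta}\sum_{G\in\mathcal G_j}\Phi\mu(G)\le2A\,2^{-j(1-\theta)}\mu(Q).
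\]
The triangle inequality for $\|\cdot\|_{L^q(\sigma)}^{\min(1,q)}$ gives $\Phi\nu(Q)\le CA\mu(Q)$. Taking the supremum over $\nu$, we get $\kk(Q)^{1-\theta}\mu(Q)^\theta\le CA\mu(Q)$.
\end{proof}

\begin{Thm}\label{thm-dyadic}
Define $m$ and $v$ recursively by
\[
\begin{gathered}
\bar m_Q=\sum_{Q'}m(Q'),\qquad\lambda_Q=c_Q(\bar m_Q^s+b_Q^s),\\
v_Q=\bar v_Q+\lambda_Q,\qquad m(Q)=\bar m_Q+\sigma(Q)(v_Q^q-\bar v_Q^q),
\end{gathered}
\]
with $\bar v_Q$ as in Lemma \ref{lem-means}. Then $m\approx\kk\approx\Phi\kk$, with constants independent of $N$, $\sigma$ and the coefficients $c_Q$.
\end{Thm}

\begin{proof}
Since $m(Q)=\sum_{R\subseteq Q}\sigma(R)(v_R^q-\bar v_R^q)$, Lemma \ref{lem-means} gives $m(Q)\approx\int_Q\rho_Q^q\,d\sigma$. Write $\rho_Q=\lambda_Q\chi_Q+\sum_{Q'}\rho_{Q'}$. It follows that
\[
m(Q)\approx\lambda_Q^q\,\sigma(Q)+\bar m_Q\approx b_Q^{1-\theta}(\bar m_Q+b_Q)^\theta+\bar m_Q\approx\bar m_Q+b_Q .
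\]
Hence $\lambda_Q\approx c_Qm(Q)^s$, and consequently $m\approx\Phi m$. The sequence $m$ is superadditive, and it is positive where $c_Q>0$. The two parts of Lemma \ref{lem-test} now give $m\approx\kk$. Finally, $\Phi\kk\approx\Phi m\approx m$.
\end{proof}

The next lemma is needed only for Theorem \ref{thm-logstar}. Put $\varrho=\beta\max(1,q)$. Split the cubes into $J$ classes, and let $\Phi_j,\kk_j$ correspond to the coefficients that equal $c_Q$ on the $j$-th class and vanish elsewhere. Then
\begin{equation}\label{classes}
\max_j\kk_j\le\kk\le J^{\varrho}\max_j\kk_j .
\end{equation}

\begin{Lem}\label{lem-log}
Let all $c_Q$ be positive. Let $\mu>0$ be superadditive, and suppose that $t\mu\le\kk\le Kt\mu$ on the subcubes of $Q_0$, for some $t>0$ and $K\ge1$. Put
\[
\mu'=\Phi\big(\mu^{1-\beta}(\Phi\mu)^\beta\big).
\]
Then $\mu'\le\kk\le C(1+\log K)^{\varrho}\mu'$ on these cubes.
\end{Lem}

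\begin{proof}
Multiplying $\mu$ by a constant does not change $\mu'$, so let $t=1$. Put $\phi=\Phi\mu/\mu$, so that $\mu'=\Phi(\phi^\beta\mu)$. Lemma \ref{lem-test}(i) gives $\phi^\beta\mu\le\kk$. Hence $\phi\le K$, and $\mu'\le\Phi\kk$. Applying Lemma \ref{lem-test}(i) to the superadditive sequence $\mu'$ is not needed here: $\kk$ is itself superadditive, because near-extremal measures of mass $\kk(Q')$ on the children add up to a measure $\nu$ with $\Phi\nu(Q)$ at least nearly $\nu(Q)$. So $\Phi\kk\le\kk$, and $\mu'\le\kk$.

By Theorem \ref{thm-dyadic}, $\phi\ge K^{-\theta}\Phi\kk/\kk\ge c/K$. Thus there are at most $C(1+\log K)$ nonempty classes $\{2^j\le\phi<2^{j+1}\}$. Summing over the maximal cubes $G\subseteq Q$ of the $j$-th class, we get
\[
\Phi_j\mu(Q)\le\sum_G\Phi\mu(G)\le2^{j+1}\mu(Q).
\]
By Lemma \ref{lem-test}(ii), $\kk_j\le C2^{j\beta}\mu$. So $\kk_j\le C\phi^\beta\mu$ on the $j$-th class. Theorem \ref{thm-dyadic} gives $\kk_j\le C\Phi_j\kk_j\le C\mu'$, and \eqref{classes} completes the proof.
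\end{proof}

We finish with Wolff's inequality for superadditive sequences. Recall that a weight $w\in A_\infty$ is doubling, and that $w(E)\le C(|E|/|Q|)^\varepsilon w(Q)$ for all cubes $Q$ and measurable $E\subseteq Q$, with some $\varepsilon>0$.

\begin{Lem}\label{lem-wolff}
Let $\mu$ be superadditive on all of $\D^e$. Put $\lambda_Q=[\mu(Q)/\ell(Q)^d]^s$ and $\lambda^*=\sup_Q\lambda_Q\chi_Q$. For $0<r<\infty$ and $w\in A_\infty$,
\[
\int\Big(\sum_Q\lambda_Q\chi_Q\Big)^rw\,dx\approx\sum_Q\lambda_Q^r\,w(Q)\approx\int(\lambda^*)^rw\,dx .
\]
\end{Lem}

\begin{proof}
The last quantity is the smallest, so we may assume that it is finite. By monotone convergence, we may restrict the sums to a finite set of cubes. Let $\mathcal C_j$ consist of those with $2^j<\mu(Q)/\ell(Q)^d\le2^{j+1}$, and put $n_j=\sum_{Q\in\mathcal C_j}\chi_Q$.

By superadditivity, a cube $Q\in\mathcal C_j$ contains at most $2^{1+id}$ cubes of $\mathcal C_j$ of side $2^{-i}\ell(Q)$. Their union has $w$-measure at most $C2^{-i(n-d)\varepsilon}w(Q)$. Sum over $i\ge0$, using Minkowski's inequality, and then over the maximal cubes of $\mathcal C_j$. For every $t>0$, this gives $\int n_j^tw\le C_t\,w(\{\lambda^*>2^{js}\})$. Hence
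\begin{equation}\label{count}
\sum_j2^{jsr}\int n_j^t\,w\,dx\le C_t\int(\lambda^*)^rw\,dx .
\end{equation}
The case $t=1$ bounds the middle quantity. For the first one, note that $n_j(x)=0$ unless $2^{js}<\lambda^*(x)$. Therefore
\[
\sum_Q\lambda_Q\chi_Q\le C(\lambda^*)^{1/2}\sup_j2^{js/2}n_j .
\]
Apply the Cauchy--Schwarz inequality and \eqref{count} with $t=2r$.
\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-formula}}\label{sec4}

Take $c_Q=\ell(Q)^{-ds}$, and write $\kk_N$ for the corresponding sequence $\kk$, extended by zero. Then
\[
c_Qb_Q^s=[\sigma(Q)/\ell(Q)^d]^{s\beta},\qquad s\beta=\frac1{p-1-q},
\]
so the recursion in Theorem \ref{thm-dyadic} is \eqref{rec}. Thus $m_N\approx\kk_N$. As $N\to\infty$, the numbers $\kk_N(Q)$ increase to the constant defined by all subcubes of $Q$. Hence
\begin{equation}\label{mm}
\mm(Q)\approx\liminf_{N\to\infty}m_N(Q)\approx\sup_{\nu(Q)\le1}\Big[\int_Q\Big(\sum_{R\subseteq Q}c_R\nu(R)^s\chi_R\Big)^qd\sigma\Big]^\beta,
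\end{equation}
where $R$ belongs to the lattice of $Q$. In particular, $\mm$ is comparable to a superadditive sequence. By \eqref{dyadic},
\begin{equation}\label{lower}
c\,b_Q\le\mm(Q)\le C\kappa(Q)^{q\beta}.
\end{equation}

Let $E$ be a nonempty Borel set of diameter less than $2^i/3$. Choose a box $\mathcal E$ and cubes $E\subseteq P^e\in\D^e$, $e\in\mathcal E$, of side $2^i$, as in statement (a) of Sec.~\ref{sec2}. A cube of $\D^e$ that meets $E$ is a subcube or an ancestor of $P^e$. So, if $\|\nu\|=1$, then \eqref{dyadic} gives
\[
\W\nu\le C\sum_{e\in\mathcal E}\Big(c_{P^e}+\sum_{R\subseteq P^e}c_R\nu(R)^s\chi_R\Big)\quad\text{on }E .
\]
We integrate the $q$-th power and use \eqref{mm} and \eqref{lower}. This yields
\begin{equation}\label{upper}
\kappa(E)^{q\beta}\le C\sum_{P\in\D:\ P\supseteq E,\ \ell(P)=2^i}\mm(P).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
Formula \eqref{formula} follows from \eqref{lower} and \eqref{upper}. For the upper bound in \eqref{pointwise}, apply \eqref{upper} to the balls $B(x,2^{i-3})$, $i\in\Z$. For the lower bound, use \eqref{lower} and the inclusion $Q\subseteq B(x,2\sqrt n\,\ell(Q))$, valid for $x\in Q$.
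\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{pointwise} and Lemma \ref{lem-wolff}, applied in each lattice, $\|\K\sigma\|_{L^r(w)}^r\approx S$. Next, use \eqref{dyadic}, Lemma \ref{lem-wolff} with $\mu=\sigma$ and the exponent $\beta r$, and \eqref{lower}:
\[
\int(\W\sigma)^{\beta r}w\,dx\le C\sum_{Q\in\D}(c_Qb_Q^s)^r\,w(Q)\le CS .
\]
If $S<\infty$, both potentials are therefore finite a.e. So the minimal solution exists, and $\|u\|^r_{L^r(w)}\approx S$ by \eqref{bilateral}. Conversely, every positive supersolution dominates $c\,\K\sigma$.

It remains to compare $S$ with the last sum in \eqref{norms}. That sum is at most $CS$, by \eqref{upper} with $E=Q$ and $2^i\approx\ell(Q)$. In the other direction, each $P\in\D$ meets at most $2^n$ cubes $Q\in\mathcal Q$ of the same size. For these cubes, $\kappa(P)^q\le\sum\kappa(Q)^q$ and $w(P)\le Cw(Q)$. Now use \eqref{lower}.
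\end{proof}

\section{Adapted processes}\label{sec5}

Let $\omega=(\omega_1,\dots,\omega_T)$ be independent fair bits, and let $\F_t$ be generated by the first $t$ of them. A \emph{process of length $T$} is a sequence $a=(a_1,\dots,a_T)$ with $a_t\ge0$ measurable with respect to $\F_t$. Put $a_0=0$, and define the \emph{value} $V(a)=V_0$ by
\begin{equation}\label{value}
V_{T+1}=0,\qquad V_t=a_t+\E[V_{t+1}^\beta\mid\F_t]^{1/\beta}.
\end{equation}
The value is monotone, subadditive and homogeneous in $a$.

For a binary word $\omega$ of length $|\omega|=t$, put $A_\omega=2^{-t/\beta}a_t(\omega)$. The maximum of $X\nu_0^\theta+Y\nu_1^\theta$ over $\nu_0+\nu_1\le1$ is $(X^\beta+Y^\beta)^{1/\beta}$. By induction,
\begin{equation}\label{var}
V(a)=\max\Big\{\sum_{1\le|\omega|\le T}A_\omega\nu_\omega^\theta:\ \nu_\omega\ge0,\ \nu_\emptyset=1,\ \nu_{\omega0}+\nu_{\omega1}\le\nu_\omega\Big\}.
\end{equation}

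Following \cite{HK}, we define random variables
\[
\pi_0=(a_1,\dots,a_T),\qquad\pi_{k+1}=\big(\operatorname{Law}(\pi_k\mid\F_t)\big)_{t=0}^T ,
\]
and we let $\pi_{-1}$ be constant. Each $\pi_k$ takes finitely many values, and $\pi_{k+1}$ determines $\pi_k$. Two processes of the same length are \emph{$k$-equivalent} if their variables $\pi_k$ have the same law. Applying the same function to the values of both processes preserves this relation.

The next lemma hides a process one level deeper. Its values are used only to decide whether certain coin tosses are revealed early or late.

\begin{Lem}\label{lem-hide}
To each process $a$ of length $T$ with values in $\{0,1,\dots,L\}$ one can assign a process $\tilde a$ of length $T(2L+1)$, with $\tilde a\le2^{TL}$, such that
\begin{equation}\label{hide}
V(a)\le V(\tilde a)\le V(a)+CTL^{1/\beta}.
\end{equation}
If $a,a'$ are $k$-equivalent, $k\ge-1$, then $\tilde a,\tilde a'$ are $(k+1)$-equivalent.
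\end{Lem}

\begin{proof}
The bits of the new process come in $T$ blocks. The $t$-th block is
\[
\omega_t,\quad\eta_{t,1},\dots,\eta_{t,L},\quad\zeta_{t,1},\dots,\zeta_{t,L},
\]
in this order. Put $l_t=L-a_t(\omega)$, and define
\[
\epsilon_{t,i}=\begin{cases}\eta_{t,i},&i\le l_t,\\ \zeta_{t,i},&i>l_t,\end{cases}
\qquad\qquad Z_{t,i}=\prod_{(t',i')\le(t,i)}(2\epsilon_{t',i'})^{1/\beta},
\]
with pairs ordered lexicographically. Let $\tilde a$ equal $Z_{t,i}$ at the time of $\zeta_{t,i}$, and zero at all other times. This process is adapted.

\emph{The value.} Put $Z_{1,0}=1$ and $Z_{t,0}=Z_{t-1,L}$. We show by backward induction that, at the time of $\omega_t$, the quantity \eqref{value} for $\tilde a$ equals $Z_{t,0}U_t$ with $U_t$ depending only on $\omega_1,\dots,\omega_t$. Put $U_{T+1}=0$ and $\bar U_t=\E[U_{t+1}^\beta\mid\F_t]^{1/\beta}$.

Go backward through the $t$-th block. For $i>l_t$, averaging over $\zeta_{t,i}$ replaces $Z_{t,i}$ by $Z_{t,i-1}$. These $a_t$ steps produce $Z_{t,l_t}(a_t+\bar U_t)$. For $i\le l_t$ nothing depends on $\zeta_{t,i}$, so the terms $Z_{t,i}$ are simply added. It remains to average over the bits $\eta_{t,i}$. We obtain
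\[
U_t=\Big\|\sum_{i=1}^{l_t}Y_i+Y_{l_t}(a_t+\bar U_t)\Big\|_{L^\beta(\eta)},\qquad Y_i=\prod_{i'\le i}(2\eta_{t,i'})^{1/\beta}.
\]
Each $Y_i$ has norm one. The nonzero $Y_i$ form a geometric progression, so $(\sum Y_i)^\beta\le C\sum Y_i^\beta$. Hence
\[
a_t+\bar U_t\le U_t\le a_t+\bar U_t+CL^{1/\beta}.
\]
Since $V(\tilde a)=\|U_1\|_{L^\beta}$, comparison with \eqref{value} proves \eqref{hide}.

\emph{Equivalence.} The vector $\epsilon=(\epsilon_{t,i})$ is uniformly distributed and independent of $\omega$. At a time $\tau$ in the $t$-th block, the past determines $\omega_1,\dots,\omega_t$ and a set of coordinates of $\epsilon$. This set depends only on $\tau$ and $a_t$. Given the past, the remaining coordinates of $\omega$ and $\epsilon$ are independent fair bits.

Let $\tilde\pi_k$ correspond to $\tilde a$. We claim that
\[
\tilde\pi_{k+1}=G_k(\epsilon,\pi_k),\qquad k\ge-1,
\]
where $G_k$ does not depend on $a$. For $k=-1$ this holds because $\tilde a$ is a function of $\epsilon$. Suppose it holds for $k$. By the preceding paragraph, the law of $\tilde\pi_{k+1}$ given the past at time $\tau$ is determined by $\epsilon$, $a_t$ and $\operatorname{Law}(\pi_k\mid\F_t)$. At time zero it is determined by the law of $\pi_k$. All of these are functions of $(\epsilon,\pi_{k+1})$, which proves the claim for $k+1$. So the law of $\pi_k$ determines that of $\tilde\pi_{k+1}$.
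\end{proof}

\begin{Cor}\label{cor-pair}
For $k\ge0$ and $M\ge1$ there are $k$-equivalent processes $a,a'$, of length $T_k$ with $\log^*T_k\le k+C_M$, such that $V(a')\ge MV(a)>0$.
\end{Cor}

\begin{proof}
For $k\ge-1$ we construct $k$-equivalent processes of length $T=T_k$, bounded by $2^T$, with $V(a')\ge MV(a)+1$. For $k=-1$, take $T=1$, $a_1=0$ and $a_1'=1$.

Given such a pair, apply Lemma \ref{lem-hide} to $\lfloor L2^{-T}a\rfloor$ and $\lfloor L2^{-T}a'\rfloor$. Rounding lowers a value by at most $T$. So the new processes are $(k+1)$-equivalent, and
\[
V(\tilde a')-MV(\tilde a)\ge L2^{-T}-C_0MTL^{1-\theta}
\]
with some $C_0\ge1$. The right-hand side is at least $1$ for $L=\lceil(2C_0MT2^T)^{1/\theta}\rceil$.

The lengths satisfy $T_{k+1}\le\exp(C_1T_k)$ with $C_1=C_1(M)\ge1$. Hence $2C_1T_{k+1}\le\exp(2C_1T_k)$, which gives the bound on $\log^*T_k$. For $k\ge0$ the two processes have the same law, so $V(a)>0$.
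\end{proof}

\section{Proofs of Theorems \ref{thm-nogo} and \ref{thm-logstar}}\label{sec6}

We first realize a process $a$ of length $T$ as a measure. Let $\delta$ be the largest power of $2$ with $\delta\le\frac1{16\sqrt n}$ and $2^{T+1}\delta^{d\theta}\le1$. Put $\mathbf 1=(1,\dots,1)$. For a word $\omega$ of length $t$, put
\[
z_\omega=\sum_{i\le t}\omega_i\delta^{2i}\mathbf 1,\qquad E_\omega=z_\omega+\delta^{2t+1}[1,2)^n .
\]
If a nonempty word $\omega'$ extends or equals $\omega$, then $E_{\omega'}\subseteq z_\omega+[0,\frac13\delta^{2t})^n$. If $\omega'$ is strictly longer than $\omega$, then $E_{\omega'}\subseteq z_\omega+[0,\frac13\delta^{2t+1})^n$. Define
\[
\sigma_a=\sum_{1\le|\omega|\le T}A_\omega\,\ell(E_\omega)^{d\theta}\,\frac{\chi_{E_\omega}}{|E_\omega|}\,dx .
\]
This measure is carried by $[0,\frac13)^n$. It belongs to $\mathcal S_N$ for all $N\ge CT^2$.

\begin{Lem}\label{lem-real}
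We have $\kappa(\R^n;\sigma_a)^q\approx V(a)$, with constants independent of $T$ and $a$.
\end{Lem}

\begin{proof}
Take extremal numbers $\nu_\omega$ in \eqref{var}, with $\nu_{\omega0}+\nu_{\omega1}=\nu_\omega$. Let $\nu$ have mass $\nu_\omega$ at $z_\omega$ for each $|\omega|=T$. For every word $\omega$ we then have $\W\nu\ge c[\nu_\omega/\ell(E_\omega)^d]^s$ on $E_\omega$. This gives the lower bound.

Conversely, let $\|\nu\|=1$, and put $B_\omega=B(z_\omega,\frac14\delta^{2t})$, where $t=|\omega|\ge1$. The balls $B_{\omega0},B_{\omega1}$ are disjoint and lie in $B_\omega$; also $B_0\cap B_1=\emptyset$. So the numbers $\nu(B_\omega)$ are admissible in \eqref{var}. The distance from $E_\omega$ to the complement of $B_\omega$ is at least $\frac18\delta^{2t}$. Split $\nu$ into its parts inside and outside $B_\omega$, and apply \eqref{kolm} to the first part. We get
\[
\int_{E_\omega}(\W\nu)^q\,d\sigma_a\le CA_\omega\big(\nu(B_\omega)^\theta+\delta^{d\theta}\big).
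\]
Sum over $\omega$. Since $A_\omega\le V(a)$ by \eqref{var}, the choice of $\delta$ gives the bound $CV(a)$.
\end{proof}

Call $z+[0,\frac h3)^n$ an \emph{$h$-corner with vertex $z$} if $h$ is a power of $2$ and $z\in h\Z^n$. In the next lemma, distances are taken in the maximum norm.

\begin{Lem}\label{lem-equiv}
Let $\{C_P\}$ be a countable family of $h_P$-corners with vertices $z_P$, such that $\operatorname{dist}(C_P,C_{P'})\ge\frac12\max(h_P,h_{P'})$ for $P\ne P'$. Let $\epsilon_P\le h_P$ be powers of $2$, and let $a^P$ be processes. Let $\sigma$ be a sum of positive multiples of the images of $\sigma_{a^P}$ under $x\mapsto z_P+\epsilon_Px$. If each $a^P$ is replaced by a $k$-equivalent process, $k\ge0$, and all else is unchanged, then the resulting measure $\sigma'$ is equivalent to $\sigma$ of order $k$.
\end{Lem}

\begin{proof}
Let $\Delta(x,y)=\{(e,i):y\in Q_i^e(x)\}$. This is symmetric in $x,y$. An $h$-corner lies in one cube of each lattice at each scale $2^i\ge h$. At the scales $2^i\le h$, the lattices are invariant under $h\Z^n$. Therefore:

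(G1) if $x,y$ lie in a corner with vertex $z$, then $\Delta(x,y)=\Delta(x-z,y-z)$;

(G2) if $x$ lies in an $h$-corner with vertex $z$, and $y$ is at distance at least $\frac h2$ from that corner, then $\Delta(x,y)=\Delta(z,y)$.

For $\xi=(P,t,y)$, with $1\le t\le T_P$ and $y\in[1,2)^n$, and for $\omega\in\{0,1\}^{T_P}$, put
\[
X(\xi,\omega)=z_P+\epsilon_P\big(z_{\omega|t}+\delta_P^{2t+1}y\big).
\]
Here $T_P$ is the length of $a^P$, and $\omega|t$ is the prefix of length $t$. Then $\sigma$ is the image under $X$ of $a_t^P(\omega)\,d\mathbb P(\omega)\,d\Lambda(\xi)$. The measure $\Lambda$ is the same for $\sigma$ and $\sigma'$.

We claim that $\Delta(X(\xi,\omega),X(\xi',\omega'))$ depends only on $\xi$, $\xi'$ and, when $P=P'$, on the length $|\omega\wedge\omega'|$ of the common prefix. If $P\ne P'$, it equals $\Delta(z_P,z_{P'})$ by (G2). Let $P=P'$, drop this index, and put $i=\min(t,t',|\omega\wedge\omega'|)$. By (G1) we may subtract $z_P+\epsilon z_{\omega|i}$ from both points. Up to symmetry, there are three cases.
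\begin{itemize}
\item If $t=t'=i$, the points become $hy$ and $hy'$, where $h=\epsilon\delta^{2i+1}$.
\item If $t=i<t'$, the first point becomes $hy$, with the same $h$. The second lies in the $h$-corner with vertex $0$, and by (G2) it may be replaced by $0$.
\item If $t,t'>i$, the points lie in the two $h$-corners with vertices $0$ and $h\mathbf 1$, where $h=\epsilon\delta^{2i+2}$. By (G2) we obtain $\Delta(0,h\mathbf 1)$.
\end{itemize}
This proves the claim.

We now show by induction that, for each expression $f$ of order $j\le k$,
\begin{equation}\label{repr}
f_\sigma(X(\xi,\omega))=\Psi_f\big(\xi,\pi_j^P(\omega)\big),
\end{equation}
with the same function $\Psi_f$ for $\sigma$ and $\sigma'$. This is clear for $j=0$. Let $g$ have order $j<k$, and let $x=X(\xi,\omega)$. Then
\[
\int_{Q_I(x)}g_\sigma\,d\sigma=\int\E_{\omega'}\Big[\chi_{Q_I(x)}(X(\xi',\omega'))\,a_{t'}^{P'}(\omega')\,\Psi_g\big(\xi',\pi_j^{P'}(\omega')\big)\Big]\,d\Lambda(\xi').
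\]
If $P'\ne P$, the expectation is determined by $\xi,\xi'$ and the law of $\pi_j^{P'}$. This law is the same for $\sigma$ and $\sigma'$. If $P'=P$, it is determined by $\xi,\xi'$ and the joint law of $|\omega\wedge\omega'|$ and $\pi_j^P(\omega')$. That joint law is a function of $\pi_{j+1}^P(\omega)$, because
\[
\mathbb P_{\omega'}\big(|\omega\wedge\omega'|\ge i,\ \pi_j^P(\omega')\in\cdot\,\big)=2^{-i}\operatorname{Law}(\pi_j^P\mid\F_i)(\omega).
\]
Since $\pi_{j+1}^P$ also determines $\pi_j^P$, we obtain \eqref{repr} for order $j+1$.

Finally, for $f$ of order $k$,
\[
\int f_\sigma\,d\sigma=\int\E\big[a_t^P\,\Psi_f(\xi,\pi_k^P)\big]\,d\Lambda(\xi).
\]
This depends only on the laws of the $\pi_k^P$.
\end{proof}

To pass from $\kappa$ to $L^r$ norms, we spread many small copies of a measure over a cube. Let $\mu\ne0$ be a measure with bounded density, carried by $[0,\frac13)^n$, and put $K=\kappa(\R^n;\mu)^q$. Divide a cube $R\in\mathcal Q$ of side $\ell$ into $J=(\ell/h)^n$ dyadic cubes $P$ of side $h$, with lower vertices $z_P$. Let $\epsilon$ be the largest power of $2$ with $J\epsilon^d\le\ell^d$; then $\epsilon\le h$. Let $\mu_P$ be $J^{\theta-1}\epsilon^{d\theta}$ times the image of $\mu$ under $x\mapsto z_P+\epsilon x$, and put $\mu^h=\sum_P\mu_P$.

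\begin{Lem}\label{lem-hom}
We have $K\le\kappa(\R^n;\mu^h)^q\le CK$ and $\|\mu^h\|\le CK\ell^{d\theta}$. If $dsr>n$, then
\[
\limsup_{h\to0}\Sigma_r(\mu^h)\le C_r\,[K^\beta/\ell^d]^{sr}\,|R| .
\]
\end{Lem}

\begin{proof}
By scaling, $\kappa(\R^n;\mu_P)^q=J^{\theta-1}K$. Test \eqref{kappa} with a sum of nearly extremal measures for the $\mu_P$, each of mass $1/J$. This gives $\kappa(\R^n;\mu^h)^q\ge K$. Testing with a point mass gives $\|\mu\|\le CK$, so $\|\mu_P\|\le CK\ell^{d\theta}/J$.

Let $Q\subseteq R$ be dyadic with $\ell(Q)\ge h$, and let $\|\nu\|=1$. On each $P$,
\[
\W\nu\le C\,\W(\nu|_{3P})+C\inf_P\W\nu .
\]
Indeed, only the radii $\rho\ge h$ see the mass outside $3P$, and for these radii $B(x,\rho)\subseteq B(y,(1+\sqrt n)\rho)$ whenever $x,y\in P$. Put $\vartheta=|Q|/|R|$. By H\"older's inequality and \eqref{kolm},
\[
\begin{aligned}
\int_Q(\W\nu)^q\,d\mu^h&\le CKJ^{\theta-1}\sum_{P\subseteq Q}\nu(3P)^\theta+\frac{CK\ell^{d\theta}}{|R|}\int_Q(\W\nu)^q\,dx\\
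&\le CK\big(\vartheta^{1-\theta}+\vartheta^{1-\theta d/n}\big)\le CK\vartheta^{1-\theta}.
\end{aligned}
\]
Thus $\kappa(Q;\mu^h)^{q\beta}\le CK^\beta|Q|/|R|$. Since $d<n<dsr$, these cubes and the ancestors of $R$ contribute at most $C_r[K^\beta/\ell^d]^{sr}|R|$ to $\Sigma_r(\mu^h)$.

By scaling, the cubes of side less than $h$ contribute at most
\[
J\epsilon^n(J\epsilon^d)^{-sr}\,\Sigma_r(\mu)\le C\ell^{d-dsr}\epsilon^{n-d}\,\Sigma_r(\mu).
\]
This tends to zero with $h$, provided that $\Sigma_r(\mu)<\infty$. To check the latter, note that $\mu$ has bounded density, so \eqref{kolm} gives $\kappa(Q;\mu)^{q\beta}/\ell(Q)^d=O(\ell(Q)^{\beta(n-d)})$. This controls the small cubes, and $dsr>n$ controls the large ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nogo}]
For $j\ge1$, put $\ell_j=4^{-j}$ and $R_j=\ell_j[1,2)^n$. By Corollary \ref{cor-pair}, Lemma \ref{lem-real} and homogeneity, there are $k$-equivalent processes whose measures $\mu_j,\mu_j'$ satisfy
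\[
\kappa(\R^n;\mu_j)^q=2^{-j}\ell_j^{d/\beta},\qquad\kappa(\R^n;\mu_j')^q\ge j .
\]
Fix a dense sequence $r_1,r_2,\dots$ in $(\frac n{ds},\infty)$. Apply Lemma \ref{lem-hom} in $R_j$, with $h_j$ so small that
\[
\Sigma_r(\mu_j^{h_j})^{\frac1{\beta sr}}\le C_r2^{-j}\qquad\text{for }r=r_1,\dots,r_j .
\]
Put $\sigma=\sum_j\mu_j^{h_j}$ and $\sigma'=\sum_j(\mu_j')^{h_j}$. Both measures are absolutely continuous and carried by $[0,1)^n$, and $\sigma$ is finite. The corners $z_P+[0,\frac{h_j}3)^n$ are separated as required in Lemma \ref{lem-equiv}. Hence $\sigma$ and $\sigma'$ are equivalent of order $k$. In particular, $\sigma'$ is finite too.

By Lemma \ref{lem-hom}, $\kappa(\R^n;\sigma)<\infty$. The functional $\Sigma_r^{1/(\beta sr)}$ is a weighted $\ell^{\beta sr}$ norm of the numbers $\kappa(Q)^q$, and $\beta sr>1$. So it is countably subadditive in the measure, and $\Sigma_{r_i}(\sigma)<\infty$ for all $i$. By Theorem \ref{thm-main}, the minimal solution belongs to every $L^{r_i}(\R^n)$. By H\"older's inequality, it belongs to $L^r(\R^n)$ for all $\frac n{ds}<r<\infty$.

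On the other hand, $\kappa([0,1)^n;\sigma')^q\ge j$ for all $j$. Thus $\K\sigma'\equiv\infty$, and there is no nontrivial supersolution for $\sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-logstar}]
For (ii), take $\sigma_a$ and $\sigma_{a'}$ with $a,a'$ from Corollary \ref{cor-pair}, and apply Lemmas \ref{lem-real} and \ref{lem-equiv}. These measures belong to $\mathcal S_N$ once $N\ge CT_k^2$. This holds whenever $\log^*N\ge k+C_M$, after enlarging $C_M$.

We turn to (i). Let $\sigma\in\mathcal S_N$, and let $\kk_N$ be as in Sec.~\ref{sec4}. We first show that
\begin{equation}\label{step}
\kappa(\R^n)^{q\beta}\approx\sum_{P\in\D,\ \ell(P)=1}\kk_N(P).
\end{equation}
The sum has boundedly many nonzero terms, so the lower bound for $\kappa$ follows from \eqref{dyadic}.

For the upper bound, let $\|\nu\|=1$. Write $\W\nu=\W'\nu+\W''\nu$, where $\W'$ corresponds to the radii $\rho<2^{-N}$. On a cube $Q\in\mathcal Q$ of side $2^{-N}$ we have $\W'\nu\le\W(\nu|_{3Q})$. By \eqref{kolm}, the average of $(\W'\nu)^q$ over $Q$ is at most
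\[
C[2^{Nd}\nu(3Q)]^\theta\le C\inf_Q(\W''\nu)^q .
\]
Since $\sigma$ is constant on $Q$, we may discard $\W'\nu$. As in \eqref{dyadic}, $\W''\nu$ is dominated by the sum over the cubes of side at least $2^{-N}$. The cubes of side greater than $1$ contribute at most $C$ to this sum, and $\|\sigma\|\le\sum_P\kk_N(P)^{1-\theta}$. This proves \eqref{step}.

On the cubes of $\mathcal T$ of side at most $1$, define
\[
\mu_0(Q)=\sum_{R\subseteq Q}b_R,\qquad\mu_{j+1}=\Phi\big(\mu_j^{1-\beta}(\Phi\mu_j)^\beta\big).
\]
These sequences are positive and superadditive. If the coefficients $c_R$ are restricted to a single generation, then by H\"older's inequality the corresponding $\kk(Q)$ is the sum of $b_R$ over the subcubes of $Q$ in that generation. So \eqref{classes} gives
\[
(N+1)^{-1}\mu_0\le\kk_N\le(N+1)^\varrho\mu_0 .
\]
By Lemma \ref{lem-log}, $\mu_j\le\kk_N\le K_j\mu_j$ for $j\ge1$, where $K_0=(N+1)^{\varrho+1}$ and $K_{j+1}=C(1+\log K_j)^\varrho$. Put $L_0=N$ and $L_{j+1}=\max(1,\log L_j)$. If $A$ is a sufficiently large constant, then $K_j\le AL_j^{\varrho+1}$ for all $j$, by induction. Hence $\mu_j\approx\kk_N$ for $j=\max(1,\log^*N)$. This also holds for $j=0$ when $N=1$, so we may take $j=\log^*N$ in all cases.

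Finally, $\mu_0(Q)=\int_Q\sum_{R\subseteq Q}b_R\,\sigma(R)^{-1}\chi_R\,d\sigma$. So $x\mapsto\mu_0(Q_i^e(x))$ is an expression of order $2$. Each application of $\Phi$ adds one to the order. Therefore
\[
\sum_{\ell(P)=1}\mu_j(P)=\int\sum_e\frac{\mu_j(Q_0^e(x))}{\sigma(Q_0^e(x))}\,d\sigma(x)
\]
is the integral of an expression of order $2j+2$. By \eqref{step}, this integral is comparable to $\kappa(\R^n)^{q\beta}$, which proves (i).
\end{proof}

\end{document}
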